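\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Imm}{\mathbb{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\wtA}{\widetilde A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof that power densities determine\\ an anisotropic diffusion tensor in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monard and Bal proved that the power densities $\gamma\nabla u_i\cdot\nabla u_j$ of four suitable solutions of $\nabla\cdot\gamma\nabla u=0$ determine a planar diffusion tensor $\gamma$, uniquely and stably. We give a short proof of their theorem. The anisotropy is obtained in closed form from the fact that a traceless $2\times2$ matrix has a scalar square, and $\gamma$ is never differentiated in this step. The determinant then follows from one scalar Dirichlet problem. Suitable boundary conditions are found by counting nodal domains. The same count shows that three explicit boundary conditions, independent of $\gamma$, suffice for uniqueness.
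\end{abstract}

\section{Introduction}\label{sec:intro}

Modulating an electrical or optical measurement by ultrasound gives access to the energy dissipated at each point of a body \cite{ABCTF}. In two dimensions, the potentials generated by illuminations $g_i$ solve
\begin{align}
  \nabla\cdot(\gamma\nabla u_i)=0\quad\text{in }X\subset\Rm^2,\qquad u_i|_{\partial X}=g_i,
  \label{eq:diff}
\end{align}
and the tensor $\gamma$ is to be found from the \emph{power densities} $H_{ij}=\gamma\nabla u_i\cdot\nabla u_j$.

Scalar coefficients were treated in \cite{CFGK}, and full tensors by Monard and Bal \cite{MB}. Their central result, \cite[Theorem 2.2]{MB}, is that four admissible illuminations determine the anisotropy $(\det\gamma)^{-1/2}\gamma$ algebraically, with a Lipschitz estimate. Their proof derives an equation for $\nabla\log\det\gamma$, orthonormalizes the fields $\gamma^{1/2}\nabla u_i$, computes a Lie bracket in two ways, and subtracts the results for two pairs of solutions. Admissible illuminations are built from complex geometrical optics (CGO) solutions and a Beltrami change of variables. The same route is followed on surfaces in \cite{KMS}.

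We replace it by the identity \eqref{eq:key} below. Its starting point is borrowed from the work of Monard and Bal in dimension $n\ge3$ \cite{MB3}; see also \cite{MR}, and \cite{BU,BGM2} for other functionals. There one expands the gradient of an additional solution in a basis of gradients, notes that the coefficients are known, and takes the curl and the divergence. The resulting relations serve as linear constraints on an unknown frame. In the plane they do not determine that frame, as they leave a rotation free. Our observation is that \emph{squaring} a suitable matrix removes the frame and leaves a formula for the anisotropy. To our knowledge this formula is new. That one additional solution can be enough was known for the linearized problem \cite{BGM1} and was seen numerically in \cite{MB}.

Section \ref{sec:statement} states the results. The proof of the main theorem is contained in sections \ref{sec:key} and \ref{sec:anis}, and uses only the product rule and $2\times2$ linear algebra. The rest of section \ref{sec:recons} deals with $\det\gamma$, and section \ref{sec:illum} with the choice of illuminations. No result of \cite{MB} is used.

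\section{Statement of the main results}\label{sec:statement}

The domain $X$ is bounded and simply connected. All tensors are measurable and symmetric, with eigenvalues in $[\kappa_0^{-1},\kappa_0]$. We write
\[
  \sigma=(\det\gamma)^{1/2},\qquad \tg=\sigma^{-1}\gamma,\qquad \wtA=\tg^{1/2},\qquad
  J=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right],\qquad p\wedge q=\det(p,q),
\]
so that $\sigma$ is the function $|A|$ of \cite{MB}. We also set
\[
  U=[\nabla u_1|\nabla u_2],\qquad H_0=\{H_{ij}\}_{i,j=1}^2=U^T\gamma U .
\]
As in \cite{MB}, a quadruple $\bfg=(g_1,\dots,g_4)$ is \emph{admissible}, written $\bfg\in\G_\gamma$, if throughout $X$
\begin{gather}
  \nabla u_1\wedge\nabla u_2\ge c_0>0,\qquad \nabla u_3\wedge\nabla u_4\ge c_0,\label{eq:cond1}\\
  Y_\bfg:=\frac12J\nabla\log\frac{\nabla u_1\wedge\nabla u_2}{\nabla u_3\wedge\nabla u_4}\ne0.\label{eq:cond2}
\end{gather}
The matrix $H$ of the power densities in use is assumed to lie in $W^{1,\infty}(X)$, and pointwise statements about derivatives hold almost everywhere. Primes refer to a second tensor $\gamma'$ probed with the same illuminations. Positive constants $c,C$ depend only on $\kappa_0$, $c_0$, a bound for $H$ and $H'$ in $W^{1,\infty}$, and any further bounds named in the statement at hand.

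\paragraph{Reconstruction of the anisotropy.}
Admissible illuminations exist under weaker assumptions than in \cite[Lemma 2.1]{MB}, whose proof uses $C^4$ coefficients extended to the plane. Fix $0<\alpha<1$.

\begin{lemma}\label{lem:G}
Let $\gamma$ be of class $C^{1,\alpha}$ near $\overline X$. Then $\G_\gamma$ contains a quadruple $(g_1,g_2,g_2,g_3)$ for which $H\in C^1(\overline X)$ and $\inf_X|Y_\bfg|>0$. If $\partial X$ is $C^{2,\alpha}$, these properties hold on an open subset of $C^{2,\alpha}(\partial X)^4$.
\end{lemma}

For $k=3,4$, form from the data
\begin{align}
  \mu_k=\begin{bmatrix}\mu_k^1\\ \mu_k^2\end{bmatrix}:=H_0^{-1}\begin{bmatrix}H_{1k}\\H_{2k}\end{bmatrix},\qquad
  Z_k:=[\nabla\mu_k^1|\nabla\mu_k^2],\qquad G_k:=Z_kH_0Z_k^T .
  \label{eq:defs}
\end{align}
The identity behind the paper is that
\begin{align}
  \gamma\,G_k\ \text{ is a scalar multiple of }\Imm_2 .
  \label{eq:key}
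\end{align}
It gives the main theorem.

\begin{theorem}[Anisotropy reconstruction]\label{thm:main}
Let $\bfg\in\G_\gamma$. Then $G:=G_3+G_4$ is positive definite, and the data determine $\wtA$ through the algebraic formula
\begin{align}
  \wtA^2=\tg=(\det G)^{1/2}\,G^{-1}.
  \label{eq:formula}
\end{align}
If also $\bfg\in\G_{\gamma'}$, then $|Y_\bfg|^2\,|\wtA-\wtA'|\le C\|H-H'\|_{W^{1,\infty}(X)}$ in $X$. In particular, if $|Y_\bfg|\ge c_1>0$, then
\begin{align}
  \|\wtA-\wtA'\|_{L^\infty(X)}\le Cc_1^{-2}\,\|H-H'\|_{W^{1,\infty}(X)}.
  \label{eq:stabA}
\end{align}
\end{theorem}

\begin{remark}
The constant in \cite[Theorem 2.2]{MB} also depends on a lower bound for $|Y_\bfg|$, although this is not displayed there. That theorem recovers $\wtA$ from a different algebraic equation, $\wtA^2X_\bfg=Y_\bfg$. We do not need this equation for Theorem \ref{thm:main}, but section \ref{sec:complex} derives it in a few lines.
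\end{remark}

\paragraph{Reconstruction of the determinant.}
Define the known functions
\[
  d=(\det H_0)^{1/2},\qquad a=H_{12}/H_{11},\qquad b=d/H_{11}.
\]
The next statement takes the place of \cite[Theorems 2.4 and 2.6, Proposition 2.5]{MB}. No value of $\sigma$, or of any angle, has to be known in advance. Here the constants also depend on $X$.

\begin{theorem}[Determinant reconstruction]\label{thm:det}
Suppose $\det U\ge c_0$ and $\det U'\ge c_0$, and put $\eps=\|H-H'\|_{W^{1,\infty}}+\|\tg-\tg'\|_{L^\infty}$.
\begin{enumerate}
\item[(i)] The triple $(\tg,H_0,g_1)$ determines $\gamma$. Namely, $u_1$ is the unique solution of
\begin{align}
  \nabla\cdot\big((b\tg-aJ)\nabla u_1\big)=0,\quad u_1|_{\partial X}=g_1,\qquad\text{and}\qquad
  \sigma=\frac{H_{11}}{\tg\nabla u_1\cdot\nabla u_1}.
  \label{eq:scalar}
\end{align}
Moreover $\|u_j-u_j'\|_{H^1}\le C\eps$ for $j=1,2$.
\item[(ii)] If $\sigma,\sigma'\in W^{1,\infty}$, then $\|\sigma^{-1}-\sigma'^{-1}\|_{H^1}\le C\eps$.
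\item[(iii)] Let $\partial X$ be Lipschitz, and let $\gamma,\gamma',U,U'$ be bounded in $W^{1,\infty}$. Assume one of the following:
\begin{enumerate}
\item[(a)] the anisotropy is known, that is, $\tg=\tg'$;
\item[(b)] it is reconstructed: $\bfg\in\G_\gamma\cap\G_{\gamma'}$, $\min(|Y_\bfg|,|Y'_\bfg|)\ge c_1$, and $H,H'$ are bounded in $W^{2,\infty}$.
\end{enumerate}
Then $\|\log\sigma-\log\sigma'\|_{W^{1,\infty}}\le C\|H-H'\|_{W^{1,\infty}}$.
\end{enumerate}
\end{theorem}

The proof of the last estimate in \cite{MB} differentiates $\gamma$ and the frame, and compares two data sets with a common anisotropy. This is case (a). The a priori bound in $W^{2,\infty}$ enters only in case (b), where the anisotropies differ.

\paragraph{Illuminations independent of the tensor.}
It is asked in \cite{KMS} whether four illuminations are needed, and whether they can be chosen without knowing $\gamma$. For uniqueness on simply connected planar domains, the proof of Lemma \ref{lem:G} answers both questions.

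\begin{proposition}\label{prop:three}
Let $\partial X$ be $C^{2,\alpha}$, let $\psi:\partial X\to\Rm/2\pi\mathbb Z$ be an orientation-preserving $C^{2,\alpha}$ diffeomorphism, and take
\[
  (g_1,g_2,g_3)=(\cos\psi,\ \sin\psi,\ \sin2\psi).
\]
For every $\gamma\in C^{1,\alpha}(\overline X)$, we have $\det U>0$ and $\det Z_3\ne0$ at all points of $X$. Two such tensors with the same $\{H_{ij}\}_{i,j=1}^3$ coincide.
\end{proposition}

\section{Proof of the identity \eqref{eq:key}}\label{sec:key}

Since $H$ is bounded, so are the gradients $\nabla u_i$. Since $\det H_0=\sigma^2(\det U)^2\ge c$, the matrix $H_0$ is uniformly positive definite, and $\mu_k\in W^{1,\infty}$. We drop the index $k$ from $\mu_k$ and $Z_k$. The definition of $\mu$ says that $U^T\gamma\nabla u_k=U^T\gamma U\mu$, that is,
\begin{align}
  \nabla u_k=\mu^1\nabla u_1+\mu^2\nabla u_2 .
  \label{eq:dep}
\end{align}
Take the curl of \eqref{eq:dep}, and the divergence of $\gamma$ times \eqref{eq:dep}. Every $\nabla u_i$ is curl-free and every $\gamma\nabla u_i$ is divergence-free, so the product rule for distributions gives
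\[
  \sum_{j=1}^2\nabla\mu^j\wedge\nabla u_j=0,\qquad \sum_{j=1}^2\nabla\mu^j\cdot\gamma\nabla u_j=0 .
\]
In terms of $P:=ZU^T=\sum_j\nabla\mu^j\otimes\nabla u_j$, these relations read $P=P^T$ and $\tr(\gamma P)=0$. By the Cayley--Hamilton theorem, a traceless $2\times2$ matrix has a scalar square. Therefore
\[
  -\det(\gamma P)\,\Imm_2=\gamma P\,\gamma P^T=\gamma Z\,(U^T\gamma U)\,Z^T=\gamma\,ZH_0Z^T ,
\]
which is \eqref{eq:key}. The argument is local, and it uses only $\nabla u_1\wedge\nabla u_2\ge c_0$ from the admissibility conditions. \qed

\section{Reconstruction procedures}\label{sec:recons}

\subsection{Reconstruction of the anisotropy}\label{sec:anis}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The matrix $G$ is positive semidefinite. By \eqref{eq:key} it equals $\lambda\tg^{-1}$ for a scalar $\lambda\ge0$, and taking determinants gives $\lambda=(\det G)^{1/2}$.

By \eqref{eq:dep} and \eqref{eq:cond1}, the function $m:=\mu_3\wedge\mu_4$ satisfies
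\[
  m=\frac{\nabla u_3\wedge\nabla u_4}{\nabla u_1\wedge\nabla u_2}\ge c,\qquad Y_\bfg=-\frac{J\nabla m}{2m}.
\]
Hence
\[
  |Y_\bfg|^2\le C(|Z_3|^2+|Z_4|^2)\le C\tr G\le C\lambda .
\]
So \eqref{eq:cond2} forces $\lambda>0$, and \eqref{eq:formula} follows.

For stability, \eqref{eq:defs} gives $|G-G'|\le C\|H-H'\|_{W^{1,\infty}}$. As $|G|\le C\lambda$ and $|G'|\le C\lambda'$,
\[
  |\lambda^2-\lambda'^2|=|\det G-\det G'|\le C(\lambda+\lambda')|G-G'| ,
\]
so that $|\lambda-\lambda'|\le C|G-G'|$. Consequently
\[
  \lambda\,|\tg^{-1}-\tg'^{-1}|=|G-G'+(\lambda'-\lambda)\tg'^{-1}|\le C\|H-H'\|_{W^{1,\infty}} .
\]
It remains to use $\lambda\ge c|Y_\bfg|^2$ and the fact that $\tg^{-1}\mapsto\wtA$ is Lipschitz on uniformly elliptic matrices.
\end{proof}

\subsection{Reconstruction of the determinant}\label{sec:det}

\begin{proof}[Proof of Theorem \ref{thm:det}(i)]
We claim that
\begin{align}
  \nabla u_2=(a+bJ\tg)\nabla u_1 .
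  \label{eq:CR}
\end{align}
Indeed, the vectors $\gamma\nabla u_1$ and $J\nabla u_1$ form a basis. Both sides of \eqref{eq:CR} have inner product $H_{12}$ with the first, and $\det U=d/\sigma$ with the second.

Put $B=b\tg-aJ$. Then $B\nabla u_1=-J\nabla u_2$ is divergence-free. In other words, $u_2$ is a stream function of $u_1$ for the non-symmetric tensor $B$, in the sense used in \cite{AN}. The matrix $B$ is bounded and $B\xi\cdot\xi=b\,\tg\xi\cdot\xi\ge c|\xi|^2$, so the Dirichlet problem in \eqref{eq:scalar} has only one solution. The formula for $\sigma$ restates the definition of $H_{11}$.

Finally, $w=u_1-u_1'\in H_0^1(X)$ satisfies
\[
  \int_XB\nabla w\cdot\nabla w=\int_X(B'-B)\nabla u_1'\cdot\nabla w,
\]
so $\|w\|_{H^1}\le C\eps$. The bound for $u_2-u_2'$ follows from \eqref{eq:CR} and Poincar\'e's inequality.
\end{proof}

This completes the reconstruction of $\gamma$. The next two subsections estimate the derivatives of $\sigma$.

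\subsection{The gradient equation and the equation $\wtA^2X_\bfg=Y_\bfg$}\label{sec:complex}

Assume $\sigma\in W^{1,\infty}$. We use the complex fields of the theory of generalized analytic functions \cite{V}, with $\wedge$ and the dot product extended bilinearly. As $\tg J\tg=J$, we have $(J\tg)^2=-\Imm_2$. The fields
\[
  E_j:=\sigma^{1/2}(\nabla u_j+iJ\tg\nabla u_j)=\sigma^{1/2}\nabla u_j+i\sigma^{-1/2}J\gamma\nabla u_j
\]
therefore lie on the complex line $L=\ker(J\tg+i)$. Both $\nabla u_j$ and $J\gamma\nabla u_j$ are curl-free, so
\[
  \curl E_j=\tfrac12\nabla\log\sigma\wedge\overline{E_j}.
\]
By \eqref{eq:CR}, $E_2=\tau E_1$ with $\tau=a-ib$. Thus $\curl E_2=\bar\tau\curl E_1$, whereas the product rule gives $\curl E_2=\nabla\tau\wedge E_1+\tau\curl E_1$. It follows that
\begin{align}
  \tfrac12\nabla\log\sigma\wedge\overline{E_1}=\curl E_1=\beta\wedge E_1,\qquad
  \beta:=\frac{\nabla\tau}{\bar\tau-\tau}=-\frac{\nabla b+i\nabla a}{2b}.
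  \label{eq:grad}
\end{align}
This is a form of the gradient equation of \cite{MB}. Its real and imaginary parts are a linear system for $\nabla\log\sigma$, and $\re E_1\wedge\im E_1=H_{11}\ge c$. So $\nabla\log\sigma$ is bounded, and pointwise
\begin{align}
  |\nabla\log\sigma-\nabla\log\sigma'|\le C\big(|E_1-E_1'|+\eps\big).
  \label{eq:gradstab}
\end{align}

Now let $\bfg\in\G_\gamma$, and mark with a hat the quantities attached to the pair $(u_3,u_4)$. By \eqref{eq:dep}, $E_3=\rho E_1$, where $\rho=\mu_3^1+\tau\mu_3^2$ is known. Inserting this in $\curl E_3=\hat\beta\wedge E_3$ and using \eqref{eq:grad}, we find
\begin{align}
  W\wedge E_1=0,\quad\text{that is,}\quad W\in L,\qquad\text{where }W:=\frac{\nabla\rho}{\rho}+\beta-\hat\beta .
  \label{eq:W}
\end{align}
Let $\theta_1,\theta_2$ be the polar angles of $\gamma^{1/2}\nabla u_1$ and $\gamma^{1/2}\nabla u_3$. Then $\wtA E_1=H_{11}^{1/2}e^{-i\theta_1}(1,i)^T$, and likewise for $E_3$. So $\rho=(H_{33}/H_{11})^{1/2}e^{i(\theta_1-\theta_2)}$, and
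\[
  \re W=\tfrac12\nabla\log(\hat d/d)=JY_\bfg,\qquad
  -\im W=\nabla(\theta_2-\theta_1)+\frac{\nabla a}{2b}-\frac{\nabla\hat a}{2\hat b}=:X_\bfg .
\]
This is the field $X_\bfg$ of \cite{MB}, written in the Gram--Schmidt frames. (Rotating a frame there changes $\nabla\theta$ and $V_{12}^a$ by the same amount, so the choice of frames does not matter.) The real part of $J\tg W=-iW$ is $\tg^{-1}Y_\bfg=X_\bfg$, which is the equation $\wtA^2X_\bfg=Y_\bfg$.

\subsection{Stability of the determinant}\label{sec:stab}

\begin{proof}[Proof of Theorem \ref{thm:det}(ii)]
By part (i) and the formula for $\sigma$ in \eqref{eq:scalar}, the differences $\sigma-\sigma'$ and $E_1-E_1'$ are $O(\eps)$ in $L^2$. Now apply \eqref{eq:gradstab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}(iii)]
In both cases $\eps\le C\|H-H'\|_{W^{1,\infty}}$, by \eqref{eq:stabA} in case (b). All $O(\eps)$ terms below are uniform.

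In case (a) let $W=W'=\mathbf e_1+iJ\tg\mathbf e_1$. In case (b) take $W,W'$ from \eqref{eq:W}. Then $\curl W=\curl(\beta-\hat\beta)$ involves only first derivatives of $H$, because $\curl\beta=\nabla\big((2ib)^{-1}\big)\wedge\nabla\tau$. In either case $W\in L$ and $W'\in L'$ are bounded in $W^{1,\infty}$ and bounded away from zero, and
\[
  W-W'=O(\eps),\qquad \curl W-\curl W'=O(\eps).
\]
Write $E_1=\phi W$ and $E_1'=\phi'W'$. The functions $\phi,\phi'$ and their reciprocals are bounded in $W^{1,\infty}$. We show that $q:=\phi/\phi'$ equals $1+O(\eps)$.

\emph{On the boundary.} Let $t$ be the unit tangent, defined almost everywhere. The vector $\ell=U^Tt=(\partial_tg_1,\partial_tg_2)^T$ is the same for both tensors. Since $\gamma^{-1}=UH_0^{-1}U^T$,
\[
  \sigma^{-1}\,t\cdot\tg^{-1}t=\ell\cdot H_0^{-1}\ell ,
\]
so $\sigma-\sigma'=O(\eps)$ on $\partial X$. The number $z=E_1\cdot t$ solves $(\re z,\re(\tau z))^T=\sigma^{1/2}\ell$, where $|\im\tau|\ge c$ and $|\ell|\ge c$. Hence $|z|\ge c$ and $z-z'=O(\eps)$. As $z=\phi\,W\cdot t$ and $z'=\phi'\,W'\cdot t$, we get $q=1+O(\eps)$ on $\partial X$.

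\emph{Inside.} By \eqref{eq:grad}, $\phi^{-1}\nabla\phi\wedge W=\beta\wedge W-\curl W$. Subtracting the primed equation gives $\nabla q\wedge W=O(\eps)$. So $\nabla q$ is within $O(\eps)$ of $L$, which means that
\[
  \tg\nabla q=iJ\nabla q+F,\quad F=O(\eps),\qquad\text{and hence}\qquad \nabla\cdot(\tg\nabla q)=\nabla\cdot F .
\]
The weak maximum principle \cite[Theorem 8.16]{GT} states that an $H^1$ solution of $\nabla\cdot(\tg\nabla v)=\nabla\cdot F$ obeys $\sup_X|v|\le\sup_{\partial X}|v|+C\|F\|_{L^\infty}$. Applied to the real and imaginary parts of $q-1$, it gives $q=1+O(\eps)$ in $X$.

Thus $E_1-E_1'=O(\eps)$, and \eqref{eq:gradstab} bounds $\nabla\log(\sigma/\sigma')$ by $C\eps$. Integrating from a nearest boundary point bounds $\log(\sigma/\sigma')$ as well.
\end{proof}

\section{Proof of Lemma \ref{lem:G} and Proposition \ref{prop:three}}\label{sec:illum}

Counting nodal domains is the classical way to show that a planar Jacobian does not vanish. It goes back to Kneser for harmonic maps; see \cite{AM,BMN,AN} for variable coefficients. We use the count at two orders of vanishing.

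Besides the maximum principle and Schauder theory \cite[Chapters 3 and 6]{GT}, we need the local theorem of Hartman and Wintner \cite{HW}; see also \cite{Bers}.

\begin{quote}
\emph{Let $\gamma\in C^{1,\alpha}$, and let $w\not\equiv0$ solve $\nabla\cdot(\gamma\nabla w)=0$ in a planar domain, with $w(x_0)=0$. Then $w(x_0+y)=p(y)+o(|y|^k)$, where $p\ne0$ is a homogeneous polynomial of some degree $k\ge1$ and $\tr(\gamma(x_0)\nabla^2p)=0$.}
\end{quote}

\begin{lemma}\label{lem:nodal}
Let $X$ and $\gamma$ be as in Proposition \ref{prop:three}, and let $n\ge1$. If a solution $w\in C^2(X)\cap C(\overline X)$ has at most $2n$ zeros on $\partial X$, then there is no $x_0\in X$ at which $w(x)=o(|x-x_0|^n)$.
\end{lemma}

\begin{proof}
The zeros cut $\partial X$ into at most $2n$ arcs, and each arc borders exactly one component of $\{w\neq0\}\cap X$. By the maximum principle, every component borders some arc. So there are at most $2n$ components.

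Suppose $w(x)=o(|x-x_0|^n)$, so that $k>n$ in the theorem above. After a linear change of variables, $p$ is a harmonic polynomial of degree $k$. Hence there are $2k$ short segments issuing from $x_0$ on which, apart from $x_0$, the sign of $w$ is constant and alternates in cyclic order.

Suppose two of them lie in the same component, say a positive one. Join them inside it by a simple polygonal path that meets them only at its ends. This closes up a Jordan curve through $x_0$ on which $w\ge0$. The interior of the curve lies in $X$, so $w\ge0$ there. But near $x_0$ the interior contains one of the two sectors bounded by the segments, and each sector contains the beginning of a negative segment. This is impossible. So there are at least $2k>2n$ components, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}]
The solutions lie in $C^{2,\alpha}(\overline X)$. Recall that a nonzero trigonometric polynomial of degree at most $n$ has at most $2n$ zeros.

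If $\det U(x_0)=0$, some nontrivial combination of $1,u_1,u_2$ is $o(|x-x_0|)$. This contradicts Lemma \ref{lem:nodal} with $n=1$. So $\det U$ has a constant sign, which is positive because $\int_X\det U=\oint_{\partial X}g_1\,dg_2=\pi$.

If $Z_3(x_0)=0$, put $w=u_3-\mu_3^1(x_0)u_1-\mu_3^2(x_0)u_2-c$, with $c$ such that $w(x_0)=0$. By \eqref{eq:dep},
\[
  \nabla w=U\,(\mu_3-\mu_3(x_0))=o(|x-x_0|),
\]
so $w=o(|x-x_0|^2)$. This contradicts Lemma \ref{lem:nodal} with $n=2$. Hence $G_3\ne0$ everywhere. By \eqref{eq:key}, $G_3$ is a positive multiple of $\tg^{-1}$. So $Z_3$ is invertible and the data determine $\tg$.

The equation in \eqref{eq:scalar} now has known $C^1$ coefficients and is locally uniformly elliptic. By the strong maximum principle it determines $u_1$, and therefore $\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:G}]
Extend $\gamma$, using a cutoff, to a $C^{1,\alpha}$ tensor on a closed disc containing $\overline X$ in its interior. Let $u_1,u_2,u_3$ be the solutions given by Proposition \ref{prop:three} on that disc. On the compact set $\overline X$, both $\det U$ and $|\nabla\mu_3^1|$ are bounded below by positive constants. Choose $K>\max_{\overline X}\mu_3^1$. By \eqref{eq:dep},
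\[
  \nabla u_2\wedge\nabla(u_3-Ku_1)=(K-\mu_3^1)\det U .
\]
So the traces of $(u_1,u_2,u_2,u_3-Ku_1)$ on $\partial X$ satisfy \eqref{eq:cond1}, and $Y_\bfg=\frac12J\nabla\mu_3^1/(K-\mu_3^1)$ is bounded away from zero.

These lower bounds survive small perturbations of the four solutions in $C^2(\overline X)$. When $\partial X$ is $C^{2,\alpha}$, the Schauder estimate shows that they survive small perturbations of $\bfg$ in $C^{2,\alpha}(\partial X)^4$.
\end{proof}

\section{Conclusions}\label{sec:conclu}

The anisotropy of a planar tensor is given by \eqref{eq:formula}, and its determinant by the scalar problem \eqref{eq:scalar}. Neither step requires an orthonormal frame, a Lie bracket or a coupled elliptic system. The illuminations are obtained without CGO solutions or isothermal coordinates, and three fixed ones already give uniqueness. For these three we have shown non-degeneracy only in the open domain, and we claim no stability constant up to the boundary.

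The method is confined to the plane: both the scalar square of a traceless matrix and the count of nodal domains fail in higher dimensions.

\end{document}
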